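\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\alt}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Cubulation of Bruhat graphs in infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop, Mili\'cevi\'c and Thomas showed that an element $y$ of a Coxeter group is rationally smooth whenever the Bruhat graph of $[1,y]$ can be cubulated. We prove that an arbitrary Coxeter system of finite rank has infinitely many elements with a cubulation if and only if it has infinitely many rationally smooth elements, and that this happens exactly when it has a subsystem of type $\tilde A_n$. We then consider whether every rationally smooth element has a cubulation. This is true in type $\tilde A_n$ for all $n$, and in all Coxeter systems of rank at most three. It is false in every remaining irreducible affine type.
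\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $y\in W$. Following Bishop, Mili\'cevi\'c and Thomas~\cite{BMT}, a \emph{cubulation} of $[1,y]$ is a spanning subgraph of its Bruhat graph which is a product of paths, graded by length; see Section~\ref{sec:cubical}. The same structure is also known as a \emph{Lehmer code}. We call $y$ \emph{rationally smooth} if the Kazhdan--Lusztig polynomial $P_{x,y}$ equals $1$ for all $x\le y$. It is shown in~\cite{BMT} that a cubulation of $[1,y]$ forces $y$ to be rationally smooth. We will say that \emph{the converse holds} for $(W,S)$ if $[1,y]$ can be cubulated for every rationally smooth $y\in W$.

For finite groups the question is largely settled. After work of Gasharov~\cite{Ga}, Billey~\cite{Bi} and Bolognini--Sentinelli~\cite{BS}, Gaetz and Gao~\cite[Theorem 1.8]{GG} proved that the converse holds in types $A_n$, $B_n$, $D_n$, $I_2(m)$ and $H_3$. Computations reported in~\cite{BMT} show that it fails in the presence of a subsystem of type $E_6$, $F_4$ or $H_4$.

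There are two main results on infinite groups in~\cite{BMT}. The first concerns \emph{minimal nonspherical} systems, those for which $W$ is infinite and all proper standard parabolic subgroups are finite: if such a system has infinitely many intervals $[1,y]$ with a cubulation, then it is of type $\tilde A_n$. The second is that the converse holds in type $\tilde A_2$. We strengthen both.

Our first theorem removes the hypothesis on $(W,S)$, weakens cubulation to rational smoothness, and turns the implication into an equivalence.

\begin{theoremx}\label{thm:A}
Let $(W,S)$ be any Coxeter system with $S$ finite. The following are equivalent:
\begin{enumerate}
\item $[1,y]$ can be cubulated for infinitely many $y\in W$;
\item $W$ has infinitely many rationally smooth elements;
\item $(W,S)$ has a subsystem of type $\tilde A_n$ for some $n\ge1$.
\end{enumerate}
\end{theoremx}

Here a subsystem is a pair $(W_J,J)$ with $J\subseteq S$. Finiteness results for rationally smooth elements were obtained by Richmond and Slofstra~\cite{RS1} for groups avoiding certain subsystems of rank three, and by Billey and Mitchell~\cite{BM} for affine Grassmannians. The proof of Theorem~\ref{thm:A} counts the reflections below $y$. Type $A$ is singled out because it is the only irreducible type whose Weyl groups can have a cubic invariant.

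The next two theorems extend the result for $\tilde A_2$ in different directions.

\begin{theoremx}\label{thm:B}
The converse holds in type $\tilde A_n$ for every $n\ge1$.
\end{theoremx}

\begin{theoremx}\label{thm:C}
The converse holds for every Coxeter system with $|S|\le3$.
\end{theoremx}

For Theorem~\ref{thm:B} we start from the description of the rationally smooth affine permutations due to Billey--Crites~\cite{BC} and Richmond--Slofstra~\cite{RS3}. For Theorem~\ref{thm:C} we determine the possible forms of a rationally smooth element in any infinite triangle group, including the groups with a right angle. The bound $|S|\le 3$ is sharp, and we obtain a complete answer in affine type.

\begin{theoremx}\label{thm:D}
The converse holds for an irreducible affine Coxeter system if and only if it is of type $\tilde A_n$, $\tilde C_2$ or $\tilde G_2$.
\end{theoremx}

It follows that no finite list of subsystems accounts for all failures of the converse (Corollary~\ref{cor:poison}). We do not classify all Coxeter systems for which the converse holds. Among the minimal nonspherical ones, a single case is left undecided (Remark~\ref{rmk:lanner}).

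\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background. We prove Theorem~\ref{thm:B} in Section~\ref{sec:typeA} and use it in the proof of Theorem~\ref{thm:A} in Section~\ref{sec:finite}. Sections~\ref{sec:rank3} and~\ref{sec:fail} contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}, respectively.

\section{Preliminaries}\label{sec:prelim}

We fix notation in Section~\ref{sec:coxeter}, define cubulations in Section~\ref{sec:cubical}, and recall results on parabolic quotients in Section~\ref{sec:BP}.

\subsection{Coxeter systems and rational smoothness}\label{sec:coxeter}
Our general reference is~\cite{BB}. We write $\cT$ for the set of reflections, $V$ for the geometric representation, and $\alpha_t\in V$ for the positive root of $t\in\cT$. The support and the descent sets of $y$ are $\supp(y)$, $D_L(y)$ and $D_R(y)$. For $J\subseteq S$, the longest element of a finite $W_J$ is $w_J$, and $W^J$ and ${}^JW$ are the sets of minimal representatives of $W/W_J$ and $W_J\backslash W$. For $X\subseteq W$ put $X^J=X\cap W^J$, ${}^JX=X\cap{}^JW$ and $X(q)=\sum_{x\in X}q^{\ell(x)}$. We write $p_y$ for $[1,y](q)$, and $[a]_q=1+q+\dots+q^{a-1}$. Recall that the product of any subword of a reduced word for $y$ is $\le y$, whether or not the subword is reduced.

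\begin{thm}[Carrell--Peterson~\cite{Ca}, Elias--Williamson~\cite{EW}]\label{thm:CP}
For $y$ in any Coxeter group, the following are equivalent:
\begin{enumerate}
\item $y$ is rationally smooth;
\item $p_y$ is palindromic;
\item for each $x\le y$, exactly $\ell(y)$ reflections $t$ satisfy $tx\le y$.
\end{enumerate}
\end{thm}

Define the \emph{excess} of $y$ by
\[
\ex(y)=\#\{t\in\cT\mid t\le y\}-\ell(y).
\]
By Theorem~\ref{thm:CP}, a rationally smooth $y$ has $\ex(y)=0$ and covers exactly $|\supp(y)|$ elements.

\subsection{Cubical sets}\label{sec:cubical}
The \emph{cubical lattice} $\cC(k_1,\dots,k_N)$ is the product of the chains $\{0<1<\dots<k_i\}$.

\begin{definition}
A subset $X\subseteq W$ is \emph{cubical} if there is an order-preserving bijection $\phi$ from some $\cC(k_1,\dots,k_N)$ to $X$ with $\ell(\phi(m_1,\dots,m_N))=m_1+\dots+m_N$. We say that $[1,y]$ \emph{can be cubulated} if it is cubical.
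\end{definition}

In that case $p_y=\prod_i[k_i+1]_q$, so $y$ is rationally smooth. Both properties are unaffected by inversion, by diagram automorphisms, and by passing to a subsystem containing $y$.

\begin{rmk}
The edges of our lattices are covering relations. This is how cubulations are used in~\cite{BMT}, both in the product formula for $p_y$ and in the computations, and we make it part of the definition. If longer edges of the Bruhat graph were allowed, the product formula would fail. For example, $\cC(1,1,2)$ spans the Bruhat graph of type $I_2(6)$, by sending $(m_1,m_2,m_3)$ to an element of length $m_1+3m_2+m_3$.
\end{rmk}

We write $X\odot Y$ for the set $XY$ when multiplication $X\times Y\to XY$ is injective and lengths add. The subword property gives the following at once.

\begin{lemma}\label{lem:product}
If $X$ and $Y$ are cubical, then so is $X\odot Y$ whenever it is defined.
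\end{lemma}

For example, if $K\subseteq D_R(y)$ then $[1,y]=[1,y]^K\odot W_K$. In a dihedral group with $|K|=1$ both factors are chains, so every $[1,y]$ is cubical.

\subsection{Parabolic quotients}\label{sec:BP}
A factorization $y=uv$ with $u\in W_J$ and $v\in{}^JW$ is a \emph{Billey--Postnikov (BP) decomposition} with respect to $J$ if $\supp(v)\cap J\subseteq D_R(u)$; see~\cite{BP,RS2}. In that case
\begin{equation}\label{eq:BP}
[1,y]=[1,u]\odot{}^J[1,v].
\end{equation}
Indeed, any $x\le y$ is a product $u'v'$ with $u'\le u$ and $v'\le v$. The $W_J$-part of $v'$ is a product of right descents of $u$, and right multiplication by these preserves $[1,u]$. We also use the mirror image of~\eqref{eq:BP}.

\begin{thm}[Billey--Mitchell~{\cite[Theorem 1.4]{BM}}]\label{thm:BM}
Let $(W,S)$ be irreducible affine, let $W_J$ be its finite Weyl group, and let $w\in{}^JW$. Then ${}^J[1,w](q)$ is palindromic if and only if one of the following holds:
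\begin{enumerate}
\item ${}^J[1,w]={}^{I\cap J}W_I$ for some $I\subsetneq S$;
\item ${}^J[1,w]$ is a chain;
\item the type is $\tilde A_n$ and $w$ is a spiral element;
\item the type is $\tilde B_3$ and $w$ is one exceptional element, for which ${}^J[1,w](q)=(1+q^3)[7]_q$.
\end{enumerate}
\end{thm}

In types $\tilde C_2$ and $\tilde G_2$ the sets in (1) are also chains, since $|I|\le2$.

\section{Construction of cubulations in affine type $A$}\label{sec:typeA}

Type $\tilde A_1$ is dihedral, so let $n\ge3$ and let $W$ be of type $\tilde A_{n-1}$. We view $W$ as the group of bijections $x\colon\Z\to\Z$ with $x(i+n)=x(i)+n$ and $\sum_{i=1}^n x(i)=\binom{n+1}2$. The generators $s_i$ are indexed modulo $n$. Put $J=S\setminus\{s_0\}$, so that $W_J=S_n$.

\subsection{Reduction}
For $k\ge1$, define the \emph{twisted spiral}
\[
y_k=(s_{1-k(n-1)}\cdots s_{-2}s_{-1}s_0)\,w_J .
\]

\begin{thm}[{\cite[Theorem 1.1]{BC}, \cite[Section 2]{RS3}}]\label{thm:BC}
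Let $y\in W$ be rationally smooth. Up to inversion and diagram automorphisms, one of the following holds:
\begin{enumerate}
\item $y\in S_n$, and $y$ avoids the patterns $3412$ and $4231$;
\item $y$ has a BP decomposition $uv$ with respect to $J$, where $u\in S_n$ avoids these patterns, $I=\supp(v)$ is a proper connected subset of $S$ containing $s_0$, and $v$ is the longest element of ${}^{I\cap J}W_I$;
\item $y=y_k$ for some $k$.
\end{enumerate}
\end{thm}

\subsection{Pattern-avoiding elements}
In case (2) the quotient ${}^J[1,v]$ is a Grassmannian, which need not be cubical. We repair this by moving a parabolic factor across from $[1,u]$. Lehmer codes for quotients in finite type $A$ were constructed in~\cite{GG}; we include a short proof of the statement that we need.

\begin{lemma}\label{lem:typeA}
Let $u\in S_n$ avoid $3412$ and $4231$, and let $K=\{s_1,\dots,s_i\}\subseteq D_R(u)$, where $i\ge0$. Then $[1,u]^K$ is cubical.
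\end{lemma}

\begin{proof}
We use induction on $n$. If $i=n-1$ then $[1,u]^K=\{1\}$, so assume $i\le n-2$. Put $e=u(n)$ and $d=u^{-1}(n)$. By Gasharov~\cite{Ga}, either $u^{-1}(e)>u^{-1}(e+1)>\dots>u^{-1}(n)$ or $u(d)>u(d+1)>\dots>u(n)$.

In the first case $u=s_e\cdots s_{n-1}u'$, where $u'\in S_{n-1}$ is obtained by deleting the last entry of $u$, and $s_e,\dots,s_{n-2}\in D_L(u')$. The mirror image of~\eqref{eq:BP} gives
\[
[1,u]^K=\{1,\,s_{n-1},\,s_{n-2}s_{n-1},\,\dots,\,s_e\cdots s_{n-1}\}\odot[1,u']^K.
\]

If the first case fails, then the second holds and $u$ is not the longest element. Since $u(1)>\dots>u(i+1)$, this forces $d\ge i+2$. Now $u=u's_{n-1}\cdots s_d$, where $u'$ is obtained by deleting the entry $n$, and this is a BP decomposition. The generators $s_d,\dots,s_{n-1}$ fix $1,\dots,i+1$, so
\[
[1,u]^K=[1,u']^K\odot\{1,\,s_{n-1},\,s_{n-1}s_{n-2},\,\dots,\,s_{n-1}\cdots s_d\}.
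\]
In both cases $u'$ avoids the two patterns and $K\subseteq D_R(u')$, so Lemma~\ref{lem:product} finishes the induction.
\end{proof}

\begin{prop}\label{prop:smooth}
In cases (1) and (2) of Theorem~\ref{thm:BC}, the interval $[1,y]$ is cubical.
\end{prop}

\begin{proof}
Case (1) is Lemma~\ref{lem:typeA} with $K=\emptyset$. In case (2), write $I\cap J=K\sqcup K'$, where $K=\{s_1,\dots,s_i\}$ and $K'=\{s_j,\dots,s_{n-1}\}$ are the two, possibly empty, components of $I\setminus\{s_0\}$. Then $W_K$ and $W_{K'}$ commute, so $W_K\odot{}^{K\cup K'}W_I={}^{K'}W_I$. Since $K\subseteq D_R(u)$, equation~\eqref{eq:BP} gives
\[
[1,y]=[1,u]^K\odot W_K\odot{}^{K\cup K'}W_I=[1,u]^K\odot{}^{K'}W_I.
\]
The first factor is cubical by Lemma~\ref{lem:typeA}. So is the second, by the same lemma applied to $w_I$ and then inversion, because $K'$ is an end segment of the path $I$.
\end{proof}

\subsection{Twisted spirals}
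For $x\in W$, let $c_i(x)=\#\{j>i\mid x(j)<x(i)\}$. This depends only on $i$ modulo $n$, and $\ell(x)=\sum_{i=1}^nc_i(x)$. For $A\subsetneq\Z/n\Z$, let $u_A$ be the product of the $s_i$ with $i\in A$, ordered so that $s_i$ precedes $s_{i+1}$ when both occur. The next lemma is a form of Denton's canonical decomposition~\cite{De}.

\begin{lemma}\label{lem:code}
Let $A_j=\{i\in\Z/n\Z\mid c_i(x)\ge j\}$. Then $A_1\ne\Z/n\Z$, and
\[
x=\cdots u_{A_3+2}\,u_{A_2+1}\,u_{A_1}
\]
is a reduced factorization. Hence $x$ is determined by the numbers $c_i(x)$, and if $c_i(x)\le c_i(x')$ for all $i$ then $x\le x'$.
\end{lemma}

\begin{proof}
For each $i$, the minimum of $x$ on $[i,\infty)$ is attained at the first $j\ge i$ with $c_j(x)=0$. So $A_1$ is proper, and if $[a,b]$ is a maximal run of $A_1$ then $x(b+1)$ is smaller than each of $x(a),\dots,x(b)$.

The element $x''=xu_{A_1}^{-1}$ is obtained by moving the entry $x(b+1)$ to position $a$, for each such run. Therefore $c_{i+1}(x'')=\max(c_i(x)-1,0)$ for all $i$, and the factorization follows by induction on length. The last assertion holds because $u_A$ is a subword of $u_{A'}$ when $A\subseteq A'$.
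\end{proof}

\begin{prop}\label{prop:spiral}
For all $k\ge1$, the interval $[1,y_k]$ is cubulated by $\cC(n-1,k,k+1,\dots,k+n-2)$.
\end{prop}

\begin{proof}
Let $X=\{x\in W\mid x(i)\le n+k\text{ for all }i\le n\}$. Clearly $XW_J=X$. When an inversion of $x$ is undone by a reflection, each position that changes receives either a smaller value or a value from an earlier position. Hence $X$ is a lower set in Bruhat order.

For $x\in X$ and $1\le i\le n$ write $x(i)=r_i-n\lambda_i$, where $(r_1,\dots,r_n)$ is a permutation of $k+1,\dots,k+n$ and $\lambda_i\ge0$. The condition on $\sum x(i)$ says that $\sum\lambda_i=k$. Thus $|X|=n!\binom{k+n-1}{n-1}$. Moreover, exactly $k$ of the integers $\le n+k$ occur as values of $x$ at positions greater than $n$. It follows that
\begin{equation}\label{eq:codebound}
c_i(x)\le k+\#\{j\mid i<j\le n,\ x(j)<x(i)\}\le k+n-i\qquad(1\le i\le n).
\end{equation}

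Let $Y$ consist of those $x\in X$ for which $x(1)$ is the least of $x(1),\dots,x(n)$; equivalently, $c_1(x)=0$. Then
\[
X=Y\odot\{1,\,s_1,\,s_1s_2,\,\dots,\,s_1\cdots s_{n-1}\},
\]
so $|Y|=(k+1)\cdots(k+n-1)$. By Lemma~\ref{lem:code} and~\eqref{eq:codebound}, the map $x\mapsto(c_n(x),\dots,c_2(x))$ injects $Y$ into $\cC(k,\dots,k+n-2)$. It is bijective by counting, and its inverse preserves order. So $Y$ and $X$ are cubical.

In particular, $X$ has a greatest element $y$, of length $\binom n2+k(n-1)$, and $X=[1,y]$. Write $y=vw_J$ with $v\in W^J$, so that $\ell(v)=k(n-1)$. Since $v(1)<\dots<v(n)$, we have $c_1(v)=0$, and $c_i(v)\le k$ by~\eqref{eq:codebound}. Hence $c_2(v)=\dots=c_n(v)=k$. Lemma~\ref{lem:code} now gives $v=\cdots(s_3\cdots s_{n+1})(s_2\cdots s_n)$, with $k$ bracketed factors. That is, $y=y_k$.
\end{proof}

For $n=3$ this is the lattice $\cC(2,k,k+1)$ found in~\cite{BMT}.

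\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Theorem~\ref{thm:BC} with Propositions~\ref{prop:smooth} and~\ref{prop:spiral}.
\end{proof}

\section{Rational smoothness and growth}\label{sec:finite}

This section proves Theorem~\ref{thm:A}. Section~\ref{sec:restrict} supplies the reduction to minimal nonspherical systems, which are treated in Section~\ref{sec:minimal}.

\subsection{Restriction to parabolic subgroups}\label{sec:restrict}
For $y\in W$ and $J\subseteq S$, the set $[1,y]\cap W_J$ has a greatest element $m(y,J)$, by~\cite[Theorem 2.2]{BFL}.

\begin{prop}\label{prop:restrict}
If $y$ is rationally smooth, then so is $m(y,J)$.
\end{prop}

For finite Weyl groups this is known from the theory of pattern maps~\cite{BBr,BP}. Our proof for arbitrary $W$ uses the nil Hecke coefficients of Kostant--Kumar~\cite{KK} and Dyer~\cite{Dy1}, and matches edges at adjacent vertices in the manner of the connections of~\cite{GZ}. See~\cite{GG2} for related work on degrees in Bruhat graphs.

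\begin{proof}
Fix a reduced word $y=s_1\cdots s_l$. Define functions $f_0,\dots,f_l$ from $W$ to the fraction field of $\operatorname{Sym}(V)$ by letting $f_0$ be the indicator function of $1$ and putting
\[
f_i(x)=\frac{g_i(x)}{x\alpha_{s_i}},\qquad\text{where } g_i(x)=f_{i-1}(x)+f_{i-1}(xs_i).
\]
Then $f_i(x)$ is homogeneous of degree $-i$, its denominator is a product of roots, it vanishes unless $x\le s_1\cdots s_i$, and it is nonzero for $x=s_1\cdots s_i$.

We claim that for each $t\in\cT$, the function $f_i(x)$ has at most a simple pole along $\alpha_t$, and $f_i(x)+f_i(tx)$ has none. Assume this for $i-1$, and write $s=s_i$. If $tx=xs$, then $g_i(x)$ has no pole along $\alpha_t$ and $f_i(tx)=-f_i(x)$, as required. Otherwise $x\alpha_s$ and $tx\alpha_s$ are congruent and nonzero modulo $\alpha_t$. So $f_i(x)$ has at most a simple pole, and neither term on the right of
\[
f_i(x)+f_i(tx)=\frac{g_i(x)+g_i(tx)}{x\alpha_s}+g_i(tx)\Bigl(\frac1{tx\alpha_s}-\frac1{x\alpha_s}\Bigr)
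\]
has a pole along $\alpha_t$. This proves the claim.

For $x\le y$, let $\pi(x)$ be the product of the roots $\alpha_t$ with $tx\le y$. By the claim, $c(x)=f_l(x)\pi(x)$ is a polynomial. By Theorem~\ref{thm:CP} it has degree $0$, so it is a real number. If $x,tx\le y$, the claim also gives
\begin{equation}\label{eq:connection}
c(x)\,\frac{\pi(tx)}{\alpha_t}\equiv-\,c(tx)\,\frac{\pi(x)}{\alpha_t}\pmod{\alpha_t}.
\end{equation}
Both fractions are nonzero modulo $\alpha_t$. As $c(y)\neq0$ and the Bruhat graph of $[1,y]$ is connected, every $c(x)$ is nonzero.

Unique factorization in $\operatorname{Sym}(V/\R\alpha_t)$ now shows that the linear factors on the two sides of~\eqref{eq:connection} agree, modulo $\alpha_t$ and up to scalars. Let $V_J$ be the span of the $\alpha_s$ with $s\in J$. If $t\in W_J$ then $\alpha_t\in V_J$, so $\pi(x)$ and $\pi(tx)$ have equally many factors in $V_J$.

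Put $m=m(y,J)$. For $x\le m$, the number of factors of $\pi(x)$ in $V_J$ is the number of reflections $t$ with $tx\le m$. This number is therefore constant on $[1,m]$, and it equals $\ell(m)$ at $x=m$. Now apply Theorem~\ref{thm:CP}.
\end{proof}

\subsection{Minimal nonspherical systems}\label{sec:minimal}
Fix an integer $L$ greater than the length of every element of every finite standard parabolic subgroup. Part (1) below, and the idea of its proof, come from~\cite[Section 5.3]{BMT}.

\begin{lemma}\label{lem:ball}
Let $y\in W$ and $k\ge1$.
\begin{enumerate}
\item If $(W,S)$ is minimal nonspherical and $\ell(y)\ge kL$, then $[1,y]$ contains all elements of length at most $k$.
\item If $\ell(y)\ge2^{|S|}kL$, then for some minimal nonspherical subsystem $(W_J,J)$, the interval $[1,y]$ contains all elements of $W_J$ of length at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut a reduced word for $y$ into $k$, respectively $2^{|S|}k$, blocks of length at least $L$. The support of each block generates an infinite group, so it contains a minimal nonspherical set $J$. Some $J$ occurs for at least $k$ blocks, and then every word of length at most $k$ in $J$ is a subword.
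\end{proof}

\begin{prop}\label{prop:hyp}
A minimal nonspherical system which is not affine has only finitely many rationally smooth elements.
\end{prop}

\begin{proof}
Such a system is irreducible, so it has growth rate $\omega>1$ by~\cite[Theorem B]{Te}. Since the sizes of balls are submultiplicative, there are at least $\omega^k$ elements of length at most $k$.

Let $h_k$ be the number of reflections of length at most $2k$. Every inversion of an element of length at most $k$ is such a reflection, and an element is determined by its inversions. So the chambers of these elements lie in distinct regions of an arrangement of $h_k$ hyperplanes in the dual space $V^*$. There are at most $\sum_{i\le|S|}\binom{h_k}{i}\le(h_k+1)^{|S|}$ regions, whence $\omega^k\le(h_k+1)^{|S|}$.

Let $y$ be rationally smooth and put $k=\lfloor\ell(y)/2L\rfloor$. By Lemma~\ref{lem:ball}(1) and $\ex(y)=0$, we have $h_k\le\ell(y)$. Thus $\omega^k\le(\ell(y)+1)^{|S|}$, which bounds $\ell(y)$.
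\end{proof}

For the affine case, let $\Phi$ be an irreducible crystallographic root system of rank $n$, with Weyl group $W_0$.

\begin{lemma}\label{lem:convex}
Suppose that $\Phi$ is not of type $A$. There is $\epsilon>0$ such that for every vector $\lambda\ne0$:
\begin{enumerate}
\item the convex hull of $W_0\lambda$ contains the ball of radius $|\lambda|/\sqrt n$ about the origin;
\item $(1+\epsilon)\sum_{\alpha\in\Phi^+}|(\lambda,\alpha)|\le\sum_{\alpha\in\Phi^+}|\lambda||\alpha|/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $\mu$, let $X(w)=(w\lambda,\mu)$. The mean of $X^j$ over $W_0$ is an invariant polynomial of degree $j$ in $\lambda$. Outside type $A$, neither $1$ nor $3$ is a degree of $W_0$, so the means of $X$ and $X^3$ vanish. By irreducibility, the mean of $X^2$ is $|\lambda|^2/n$. Let $M=\max X>0$. Averaging $(M-X)(M+X)^2\ge0$ gives $M^3\ge M|\lambda|^2/n$. So $M\ge|\lambda|/\sqrt n$ for every $\mu$, which proves (1).

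Similarly, the mean of $(\lambda,\alpha)^2$ over an orbit of roots is $|\lambda|^2|\alpha|^2/n$. The Cauchy--Schwarz inequality gives (2) with $\epsilon=0$, and equality requires $|(\lambda,\alpha)|/|\alpha|=|\lambda|/\sqrt n$ for all $\alpha$. At most two lines in a given plane satisfy this condition. But $n\ge2$, so some plane contains three pairwise nonproportional roots. Hence the inequality is strict, and compactness of the unit sphere gives $\epsilon$.
\end{proof}

\begin{prop}\label{prop:affine}
An irreducible affine system not of type $\tilde A_n$ has only finitely many rationally smooth elements.
\end{prop}

\begin{proof}
Write $W=Q^\vee\rtimes W_0$, where $Q^\vee$ is the coroot lattice, and put $N=|\Phi^+|$. For $\lambda\in Q^\vee$, let $t_\lambda$ be the translation by $\lambda$, and let $z_\lambda$ be the longest element of $W_0t_\lambda W_0$. It is standard (see~\cite{Lu}) that
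\[
\ell(z_\lambda)=N+\sum_{\alpha\in\Phi^+}|(\lambda,\alpha)|,
\]
and that $W_0t_\mu W_0\subseteq[1,z_\lambda]$ whenever $\mu\in Q^\vee$ lies in the convex hull of $W_0\lambda$.

The reflections of $W$ are the elements $t_{j\alpha^\vee}s_\alpha$ with $\alpha\in\Phi^+$ and $j\in\Z$. Since $|\alpha^\vee|=2/|\alpha|$, Lemma~\ref{lem:convex} shows that
\[
\#\{t\in\cT\mid t\le z_\lambda\}\ \ge\sum_{\alpha\in\Phi^+}\Bigl(\frac{|\lambda||\alpha|}{\sqrt n}-1\Bigr)\ \ge\ (1+\epsilon)(\ell(z_\lambda)-N)-N.
\]

Now let $y$ be rationally smooth with $\ell(y)\ge2NL$. Choose a reduced factorization $y=ay'b$ with $\ell(a)=\ell(b)=NL$. By Lemma~\ref{lem:ball}(1), both $[1,a]$ and $[1,b]$ contain $W_0$. So $W_0y'W_0\subseteq[1,y]$, and the longest element $z_\lambda$ of this double coset has length at least $\ell(y)-2NL$. Since $\ex(y)=0$, we obtain
\[
\ell(y)\ge(1+\epsilon)(\ell(y)-2NL-N)-N,
\]
which bounds $\ell(y)$.
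\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have seen that (1) implies (2). Proposition~\ref{prop:spiral} and the dihedral case show that (3) implies (1).

Assume (2). By Lemma~\ref{lem:ball}(2), there is a minimal nonspherical $J\subseteq S$ such that $\ell(m(y,J))$ is unbounded as $y$ ranges over the rationally smooth elements. By Proposition~\ref{prop:restrict}, the group $W_J$ has infinitely many rationally smooth elements. Propositions~\ref{prop:hyp} and~\ref{prop:affine} then force $(W_J,J)$ to be of type $\tilde A_n$.
\end{proof}

\section{Construction of cubulations in rank three}\label{sec:rank3}

Write $\alt{st}{j}$ for the alternating word $sts\cdots$ with $j$ letters, and $m_{st}$ for the order of $st$. We will deduce Theorem~\ref{thm:C} from the following description.

\begin{prop}\label{prop:rank3}
Let $(W,S)$ be infinite, irreducible, of rank three, and not of type $\tilde A_2$. Let $y$ be rationally smooth with $\supp(y)=S$. We can write $S=\{a,b,c\}$ and $J=\{a,b\}$ so that, possibly after replacing $y$ by $y^{-1}$, either
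\begin{enumerate}
\item $y$ has a BP decomposition $uw$ with respect to $J$ in which ${}^J[1,w]$ is a chain; or
\item $m_{bc}=3$, both $m_{ab}$ and $m_{ac}$ are finite, and $y=w_J\,cb\,\alt{ac}{m_{ac}-1}$.
\end{enumerate}
\end{prop}

Compare the factorization results of~\cite{RS1} for the groups considered there. The passage to $y^{-1}$ is needed, since Gaetz and Gao~\cite{GG} found a rationally smooth element in type $\tilde C_2$ with no such decomposition on one fixed side. We keep the hypotheses of Proposition~\ref{prop:rank3} throughout Sections~\ref{sec:wall} and~\ref{sec:cases}.

\subsection{Reduction to a segment of a wall}\label{sec:wall}
The group $W$ acts on the Euclidean or hyperbolic plane with fundamental domain a triangle $\Delta$. Edges of the resulting tiling have types in $S$. A vertex $z$ of type $\{s,t\}$ has \emph{order} $m_z=m_{st}$, and it is ideal if $m_z=\infty$. We regard roots as affine functions on the Euclidean plane, or as linear functions on the hyperboloid, with positive roots positive on $\Delta$.

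A wall, or its positive root, is an \emph{inversion} if it separates $\Delta$ from $y\Delta$. It is a \emph{cover} if its reflection $t$ satisfies $\ell(ty)=\ell(y)-1$. The following fact is due to Dyer~\cite{Dy2}.

\begin{lemma}\label{lem:cone}
Every inversion root is a nonnegative combination of cover roots.
\end{lemma}

\begin{proof}
Suppose that the inversion $\alpha_t$ is not a cover. Deleting the corresponding letter from a reduced word for $y$ gives a gallery which crosses some wall twice. So there are inversions $\gamma,\gamma'\ne\alpha_t$ with $t\gamma'=-\gamma$. Then $\gamma+\gamma'$ is a positive multiple of $\alpha_t$, so $\alpha_t$ is not extreme in the cone generated by the inversions.
\end{proof}

Let $J$ consist of the first two letters of a reduced word for $y$, and $J^*$ of the last two. Let $p$ be the vertex of $\Delta$ of type $J$, and $p^*$ the vertex of $y\Delta$ of type $J^*$. These are distinct, because $y\notin W_J$. Write $y=uw$ with $u\in W_J$ and $w\in{}^JW$. Then $k=\ell(u)\ge2$ is the number of inversions through $p$. Define $k^*\ge2$ in the same way at $p^*$.

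Deleting the first or last letter of $u$ gives two covers through $p$. Similarly there are two through $p^*$. But $y$ has exactly three covers. So they are a wall $H$ through both $p$ and $p^*$, one more wall through $p$, and one more through $p^*$.

Let $z_1,\dots,z_d$ be the vertices of the tiling strictly between $p$ and $p^*$ on $H$, in order. Let $\Delta_0,\dots,\Delta_d$ be the triangles on the same side of $H$ as $y\Delta$ which contain the successive edges of this segment. Consider a gallery from $\Delta$ to $\Delta_0$, then to $\Delta_d$, then to $y\Delta$, which is minimal at each stage. The first stage crosses only walls through $p$. The second crosses the walls other than $H$ through the $z_i$. The third crosses only walls other than $H$ through $p^*$. These three sets are disjoint, so we obtain a reduced factorization
\begin{equation}\label{eq:shape}
y=u\,\nu_1\cdots\nu_d\,v,\qquad \ell(v)=k^*-1 .
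\end{equation}
Here $u$ ends with the type of the first edge, and $v\in W_{J^*}$ does not begin with the type of the last edge. If the edge arriving at $z_i$ has type $s$ and $z_i$ has type $\{s,t\}$, then $\nu_i=\alt{ts}{m_{st}-1}$. The edge leaving $z_i$ has type $s$ if $m_{st}$ is even, and type $t$ if $m_{st}$ is odd.

Replacing $y$ by $y^{-1}$ exchanges the two ends of the segment, so we may assume that $m_p\ge m_{p^*}$.

\begin{lemma}\label{lem:orders}
Either $m_{z_i}<m_p$ for all $i$, or conclusion (1) of Proposition~\ref{prop:rank3} holds.
\end{lemma}

\begin{proof}
The $z_i$ are not ideal, so assume $m_p<\infty$. Let $\beta$ be the root of $H$ and let $D$ be the distance from $p$ to $p^*$. Let $e(x)$ be the unit normal of the perpendicular to $H$ at distance $x$ from $p$, oriented towards $p$. An inversion crossing $H$ there is a positive multiple of $e(x)+\cot(\theta)\beta$, where $\theta$ is its angle with $\beta$. For the two covers other than $\beta$, these angles are $(k-1)\pi/m_p$ and $(k^*-1)\pi/m_{p^*}$. At $z=z_i$ there is an inversion with $\theta=\pi-\pi/m_z$.

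For $0<x<D$ we have $e(x)=\lambda e(0)+\lambda^*e(D)$ with $\lambda,\lambda^*>0$. In the Euclidean case $\lambda+\lambda^*=1$. In the hyperbolic case $\lambda=\sinh(D-x)/\sinh D$ and $\lambda^*=\sinh x/\sinh D$, so $\lambda+\lambda^*<1$. Comparing coefficients of $\beta$ in Lemma~\ref{lem:cone} gives
\[
\cot\frac{\pi}{m_z}\le-\lambda\cot\frac{(k-1)\pi}{m_p}-\lambda^*\cot\frac{(k^*-1)\pi}{m_{p^*}}\le(\lambda+\lambda^*)\cot\frac{\pi}{m_p}.
\]
In particular $m_z\le m_p$ for every $z=z_i$.

Suppose that $m_z=m_p$ for one of them. If $m_p=2$ then $m_{z_1}=2$, so $\Delta$ has two right angles, contrary to irreducibility. Hence $m_p\ge3$ and equality holds throughout. So $W$ is of type $\tilde C_2$ or $\tilde G_2$, and $k=m_p=m_{p^*}$. In type $\tilde G_2$, the orders along a wall through a vertex of order $3$ run $6,3,2,3,6,\dots$, which rules out $m_p=3$. Thus $W_J$ is the finite Weyl group in both types, and $u=w_J$. By~\eqref{eq:BP} the polynomial ${}^J[1,w](q)$ is palindromic, so ${}^J[1,w]$ is a chain by Theorem~\ref{thm:BM}.
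\end{proof}

\subsection{Counting reflections}\label{sec:cases}

\begin{proof}[Proof of Proposition~\ref{prop:rank3}]
We may assume $m_{z_i}<m_p$ for all $i$. Write $J=\{a,b\}$, where $b$ is the type of the first edge, and put $m=m_{ab}$, $m'=m_{bc}$ and $m''=m_{ac}$. The word $u$ ends with $ab$. If $d=0$ then $v=\alt{cb}{k^*-1}$, and conclusion (1) holds.

Let $d\ge1$. No $z_i$ has type $\{a,b\}$, so the rule following~\eqref{eq:shape} leaves five cases. Put $g=\nu_1\cdots\nu_d$. When they occur, the factors are $\nu_1=\alt{cb}{m'-1}$, $\nu_2=\alt{ac}{m''-1}$ and $\nu_3=\alt{bc}{m'-1}$.
\[
\begin{array}{c|c|c|c|c}
\text{Case}&d&m'&m''&v\\\hline
\text{I}&1&\text{even}&\text{any}&\alt{ab}{k^*-1}\\
\text{II}&1&\text{odd}&\text{any}&\alt{ac}{k^*-1}\\
\text{III}&2&\text{odd}&\text{odd}&\alt{ba}{k^*-1}\\
\text{IV}&2&\text{odd}&\text{even}&\alt{bc}{k^*-1}\\
\text{V}&3&\text{odd}&\text{even}&\alt{ab}{k^*-1}
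\end{array}
\]
We have $m>m'$, so $m\ge3$ in Case I and $m\ge4$ in the others. In Cases I, III and V both ends have type $\{a,b\}$, so after inverting $y$ we may assume $k\ge k^*$.

In each case we bound $\ex(y)$ from below by exhibiting reflections as subwords. We use the following observations.
\begin{itemize}
\item An element of length $j$ in a dihedral group lies above exactly $j$ reflections.
\item The product $b\nu_1$ is the longest element of $W_{\{b,c\}}$.
\item To distinguish reflections $t$, we often compare the minimal representatives $\bar t$ of the cosets $W_Jt$. The map $x\mapsto\bar x$ preserves order, and all prefixes of $w=gv$ lie in ${}^JW$.
\item For $x\in W_J$, we have $cx\in{}^JW$ unless some left descent of $x$ commutes with $c$. Indeed, if $s\in J$ does not commute with $c$, then $x^{-1}c\alpha_s$ has positive $\alpha_c$-coefficient. The same holds with the generators permuted.
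\end{itemize}
We write $\chi(\cdot)$ for $1$ or $0$ according as a statement is true or false.

\smallskip
\emph{Case I.} Here $\ell(y)=k+k^*+m'-2$ and $g$ is a reflection. The subword $ua$ gives $\min(m,k+1)$ reflections in $W_J$, and there are $m'-1$ more in $W_{\{b,c\}}$. For each of the $k^*-1$ nonempty prefixes $x$ of $v$, we have $x^{-1}\le u$. So $t=x^{-1}gx\le y$, and $\bar t=gx$ has full support. Hence $\ex(y)\ge\chi(k<m)$.

If $m'\ge4$, then $t=abcba$ is a further reflection below $y$, since $\bar t=cba$ has full support and is shorter than each $gx$. Therefore $k=m$ and $m'=2$, and $y=w_Jcv$. As $b$ commutes with $c$, the set ${}^J[1,cv]$ consists of the prefixes of $cv$. This is conclusion (1).

\smallskip
\emph{Case II.} Again $\ell(y)=k+k^*+m'-2$, and there are $\min(m,k+1)+m'-1$ reflections as in Case~I. The subword $acv$ gives $\min(m'',k^*+1)-2$ more in $W_{\{a,c\}}$.

For each of the $m'-2$ nonsimple reflections $\tau\in W_{\{b,c\}}$, we also have $a\tau a\le y$. Both coefficients of $\alpha_\tau$ are at least $1$, so the root $a\alpha_\tau$ has $\alpha_a$-coefficient at least $2\cos(\pi/m)>1$. In particular $a\tau a$ has full support. Thus
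\[
\ex(y)\ge\chi(k<m)+\chi(k^*<m'')+m'-3 .
\]
Therefore $k=m$, $k^*=m''$ and $m'=3$. This is conclusion (2).

\smallskip
In Cases III and IV we have $\ell(y)=k+k^*+m'+m''-3$. The subwords $uab$, $b\nu_1$ and $c\nu_2$ give $\min(m,k+2)+m'+m''-3$ reflections in proper standard parabolic subgroups. So if $F$ is the number of reflections below $y$ with full support, then
\begin{equation}\label{eq:F}
\ex(y)\ge F-k^*+\min(m-k,2).
\end{equation}

\smallskip
\emph{Case III.} Let $j=\min(k,k^*+1)$. The word $\alt{ba}{j}$ is a subword of $bav$, so it occurs after the first letter $c$ of $y$. Its reverse is a suffix of $u$. Hence $t=x^{-1}cx\le y$ for each of the $2j$ elements $x\le\alt{ba}{j}$. Neither $a$ nor $b$ commutes with $c$, so $\bar t=cx$, and $F\ge2j-3$.

If $k>k^*$, then~\eqref{eq:F} gives $\ex(y)\ge k^*-1>0$. If $k=k^*$, it gives $\ex(y)\ge k-3+\min(m-k,2)$, which is positive since $k\ge2$ and $m\ge4$. So this case does not occur.

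\smallskip
\emph{Case IV.} The following reflections lie below $y$ and have full support:
\begin{enumerate}
\item[(i)] the $m'-2$ reflections $a\tau a$ from Case II;
\item[(ii)] $babcbab$, if $k\ge3$;
\item[(iii)] $x^{-1}ax$, where $x$ is one of the $k^*-2$ prefixes of $v$ of length at least $2$, or $x=cb$ if $m''\ge4$.
\end{enumerate}
Those in (iii) are distinct, because the elements $ax$ are minimal in their cosets $W_{\{b,c\}}ax$. Their roots have $\alpha_a$-coefficient $1$, whereas the roots in (i) and (ii) have $\alpha_a$-coefficient greater than $1$. The root in (ii) has $\alpha_c$-coefficient $1$. The only reflection in (i) with this property is $abcba$, and these two have the distinct representatives $cbab$ and $cba$. So all the listed reflections are distinct, and~\eqref{eq:F} gives
\begin{equation}\label{eq:IV}
\ex(y)\ge(m'-3)+\chi(m''\ge4)+\bigl(\chi(k\ge3)-1+\min(m-k,2)\bigr).
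\end{equation}
Each of the three terms is nonnegative, and they all vanish only when $(m',m'',k)=(3,2,m)$. Then $y=w_Jw$ with $w=cbab$ or $w=cbabc$. Using $ac=ca$ and $bcb=cbc$, we see that the only subwords of $w$ representing elements of ${}^JW$ are equal to prefixes of $w$. This is conclusion (1).

\smallskip
\emph{Case V.} The element $y_0=ug$ has the form in Case IV, with $k^*$ replaced by $m'$. The count leading to~\eqref{eq:IV} did not use rational smoothness, so it applies to $y_0$. Thus $\ex(y_0)\ge0$, with strict inequality unless $(m',m'',k)=(3,2,m)$.

Now $g=\nu_1\nu_2\nu_1^{-1}$ is a reflection. As in Case I, we get $k^*-1$ reflections $t=x^{-1}gx\le y$, with $x$ a nonempty prefix of $v$. None is below $y_0$, because $\bar t=gx\not\le g$. So $\ex(y)\ge\ex(y_0)$, and therefore $(m',m'',k)=(3,2,m)$.

Then $g=cbabc$, and $m\ge6$ because $W$ is infinite. The reflection $t=abab\,c\,baba$ lies below $y$. Its representative $\bar t=cbaba$ is neither below $g$ nor of the form $gx$. Hence $\ex(y)>0$, and this case does not occur.
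\end{proof}

\subsection{The cubulations}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $y$ be rationally smooth. If $\supp(y)\neq S$, or $|S|\le2$, or $W$ is reducible, then $[1,y]$ is a product of intervals in groups of rank at most two, and so it is cubical. The finite irreducible types are covered by~\cite[Theorem 1.8]{GG}, and type $\tilde A_2$ by Theorem~\ref{thm:B}. So we may apply Proposition~\ref{prop:rank3}. In case (1) of that proposition, $[1,y]$ is cubical by~\eqref{eq:BP} and Lemma~\ref{lem:product}.

In case (2), put $v=\alt{ac}{m_{ac}-1}$. Let $Z$ and $Z'$ be the chains of prefixes of $\alt{ca}{m_{ac}-1}$ and of $v$, respectively. Then
\[
W_{\{a,c\}}=Z\sqcup aZ=Z'\sqcup cZ'.
\]
Every element below $cbv$ has the form $x$, $bx$ or $cbx$ with $x\in W_{\{a,c\}}$. The elements $bx$ have $b$ as a left descent. So do the elements $cbx$ with $x\in cZ'$, since $cbc=bcb$. It follows that $Q={}^J[1,cbv]$ equals $Z\sqcup cbZ'$. Therefore
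\[
\{1,b\}\odot Q=Z\sqcup bZ\sqcup cbZ'\sqcup cbcZ'=Z\sqcup bZ\sqcup cb\,W_{\{a,c\}}=\{1,b,cb,cba\}\odot Z .
\]
By~\eqref{eq:BP},
\[
[1,y]=W_J\odot Q=(W_J)^{\{b\}}\odot\{1,b,cb,cba\}\odot Z .
\]
All three factors are chains, so $[1,y]$ is cubulated by $\cC(m_{ab}-1,3,m_{ac}-1)$.
\end{proof}

\section{Failure of the converse}\label{sec:fail}

We finish by producing rationally smooth elements whose Poincar\'e polynomials rule out a cubulation. For $d\ge2$, let $\mu_d(f)$ be the multiplicity of $e^{2\pi i/d}$ as a root of the polynomial $f$. If $f=\prod_i[a_i]_q$, then $\mu_d(f)$ is the number of $a_i$ divisible by $d$. Hence
\begin{equation}\label{eq:mu}
\mu_d(p_y)\ge\mu_{2d}(p_y)\quad\text{whenever $[1,y]$ can be cubulated.}
\end{equation}

\begin{lemma}\label{lem:two}
If $W_I$ and $W_K$ are finite, then some rationally smooth $y\in W$ has
\[
p_y=\frac{W_I(q)\,W_K(q)}{W_{I\cap K}(q)} .
\]
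\end{lemma}

\begin{proof}
Let $v$ be the longest element of ${}^{I\cap K}W_I$. Then $y=w_Kv$ is a BP decomposition with respect to $K$, and ${}^K[1,v]={}^{I\cap K}W_I$. The formula follows from~\eqref{eq:BP}. A quotient of palindromic polynomials is palindromic, so Theorem~\ref{thm:CP} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The converse holds in types $\tilde A_n$, $\tilde C_2$ and $\tilde G_2$ by Theorems~\ref{thm:B} and~\ref{thm:C}. Types $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ and $\tilde F_4$ contain $E_6$ or $F_4$, so it fails there by~\cite[Section 4.3]{BMT}.

Consider types $\tilde B_n$ and $\tilde D_n$ with $n\ge4$, and $\tilde C_n$ with $n\ge3$. Obtain $I$ and $K$ by deleting one node at opposite ends of the diagram. Each of $W_I$ and $W_K$ has type $B_n$ or $D_n$, and $W_{I\cap K}$ has type $A_{n-1}$. The Poincar\'e polynomials of these groups are products of $q$-analogs of their degrees, which are
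\[
B_n:\ 2,4,\dots,2n;\qquad D_n:\ 2,4,\dots,2n-2,\,n;\qquad A_{n-1}:\ 2,3,\dots,n.
\]
Choose an odd $d$ with $n/2<d<n$ if $n\ge4$, and put $d=3$ in type $\tilde C_3$. The only degree of $W_I$ divisible by $d$ is $2d$, and it occurs once. The same is true of $W_K$. The only degree of $W_{I\cap K}$ divisible by $d$ is $d$. So the element in Lemma~\ref{lem:two} has $\mu_d(p_y)=1$ and $\mu_{2d}(p_y)=2$, which violates~\eqref{eq:mu}.

In type $\tilde B_3$, let $w$ be the exceptional element of Theorem~\ref{thm:BM} and put $y=w_Jw$. By~\eqref{eq:BP},
\[
p_y=[2]_q[4]_q[6]_q\,(1+q^3)[7]_q .
\]
This is palindromic, with $\mu_3(p_y)=1$ and $\mu_6(p_y)=2$. So $y$ is rationally smooth and has no cubulation.
\end{proof}

\begin{corollary}\label{cor:poison}
There are infinitely many Coxeter systems for which the converse fails although it holds for every proper subsystem.
\end{corollary}

\begin{proof}
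Take type $\tilde C_n$ with $n\ge3$. Its proper subsystems are products of finite systems of types $A$ and $B$, for which the converse holds by~\cite[Theorem 1.8]{GG}.
\end{proof}

\begin{rmk}\label{rmk:lanner}
The minimal nonspherical systems not covered by Theorems~\ref{thm:C} and~\ref{thm:D} are the fourteen Lann\'er systems of ranks four and five; see~\cite[Table 6.2]{Da}. The five of rank five contain $F_4$ or $H_4$. Eight of the nine of rank four contain either two subsystems, each of type $B_3$ or $H_3$, meeting in type $A_2$, or two subsystems of type $H_3$ meeting in type $I_2(5)$. For these, Lemma~\ref{lem:two} and~\eqref{eq:mu} apply with $d=3$ or $d=5$, respectively. So the converse fails in thirteen of the fourteen.

We have not decided the remaining case, the $4$-cycle with labels $3,3,3,4$. By Theorem~\ref{thm:A}, it has only finitely many rationally smooth elements.
\end{rmk}

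\end{document}
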